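\documentclass[english,final]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\nvd}{\mathrm{NVD}}
\newcommand{\fvd}{\mathrm{FVD}}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\sgn}{sgn}

\title{The Eighteen Classes of Voronoi Diagrams of Four Lines in $\R^3$}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}

\begin{document}
\maketitle

\begin{abstract}
We classify the Euclidean Voronoi diagrams of four lines in general position in $\R^3$ up to \emph{full twists}, the local pairs of vertices introduced by Papadopoulou and Wang. Their computer search reported 15 topologies without full twists, in bijection for the nearest and the farthest diagram, and with at most six vertices. We show that this list is incomplete and determine the correct one without a computer. Quadruples of lines fall into 18 classes, which are read off from nine signs. Without full twists, the farthest diagram has exactly 18 topologies, one per class. The nearest diagram has exactly 15, because three pairs of classes share a nearest diagram. In two of the classes, every quadruple has eight vertices and no full twist. Every diagram reduces to the base diagram of its class by deleting full twists, and every class realizes each even number of vertices from its base number up to eight.
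\end{abstract}

\section{Introduction}

The \emph{nearest} Voronoi diagram of a set of sites groups the points of space by their closest site, and the \emph{farthest} diagram groups them by their most distant site. For lines in $\R^3$ under the Euclidean metric, bisectors are curved and these diagrams are hard to describe. The classical bounds on the size of the nearest diagram of $n$ lines are $\Omega(n^2)$~\cite{Aronov} and $O(n^{3+\eps})$~\cite{Sharir}, with better upper bounds for special families~\cite{KS,PH}. The unbounded features of the farthest diagram were studied in~\cite{BPS}, and they are the starting point of a recent construction algorithm~\cite{PSW}.

Everett, Lazard, Lazard and Safey El Din~\cite{ELLS} settled the case of three lines. In general position the diagram has a single topology, and the trisector consists of four unbounded branches. Vertices first appear with four lines, which have at most eight of them~\cite{KS}.

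Papadopoulou and Wang~\cite{PW} took up the case of four lines. They identified the key local structure, the \emph{full twist}: two vertices that are consecutive on all four trisectors. Their Theorem~1, obtained by an exhaustive computer search, states that without full twists each of the two diagrams has 15 topologies. It also states that these topologies are in bijection, have at most six vertices, and have no bounded two-dimensional face. Their Theorem~2 states that every diagram arises from one of these by inserting full twists.

\subparagraph{Contribution.}
We correct and sharpen this classification. To four lines we attach six linking signs and three comparisons of their directions. Up to symmetry these data take 18 values, which we call \emph{classes}. Each class has a \emph{type}, A or B, and a \emph{base number} $\mu$; see Table~\ref{tab:classes}.

\begin{theorem}\label{thm:base}
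Consider four lines in general position in $\R^3$ with no full twists. The farthest Voronoi diagram has exactly 18 topologies, one for each class, and its unbounded features tell them apart. The nearest Voronoi diagram has exactly 15 topologies: it depends only on the class, and exactly three pairs of classes share one. The numbers of vertices are given in Table~\ref{tab:count}.
\end{theorem}

\begin{table}[h]
\centering
\begin{tabular}{l|ccccc|c}
\hline
Number of vertices & 0&2&4&6&8& total\\ \hline
Farthest diagram & 1&3&6&6&2&18\\
Nearest diagram & 1&2&5&5&2&15\\ \hline
Stated in~\cite{PW}, for both diagrams & 1&3&5&6&0&15\\ \hline
\end{tabular}
\caption{Numbers of topologies without full twists.}\label{tab:count}
\end{table}

The \emph{code} of four lines lists the vertices in order along each trisector branch. Together with the signs, it determines both diagrams (Lemma~\ref{lem:code}).

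\begin{theorem}\label{thm:twists}
Let $L$ be four lines in general position, with $V$ vertices, in a class with base number $\mu$.
\begin{enumerate}
\item Deleting full twists from the code of $L$, in any order, stops after $(V-\mu)/2$ steps. The result is the code of the quadruples of that class that have no full twists.
\item The values taken by $V$ on the class are exactly $\mu,\mu+2,\dots,8$.
\item With or without full twists, the topology of the farthest diagram determines the class. In type A, so does the topology of the nearest diagram.
\end{enumerate}
\end{theorem}

Thus three classes are missing from~\cite{PW}. Two of them have $\mu=8$ and a bounded face, and Section~\ref{sec:ex} gives an explicit example. The bijection between nearest and farthest topologies also fails: the 15 nearest diagrams of Theorem~\ref{thm:base} are not those of~\cite{PW}, whose list contains only 13 distinct ones. We do not determine which placements of full twists can be realized by lines.

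The proof replaces the search by a deformation argument. Each class is connected up to symmetry, and a deformation inside it changes the code only by full twists. The order of the trisector ends on one bisector forces $\mu$ vertices, and explicit examples attain this number. Full twists and the comparison of asymptotes on a bisector come from~\cite{PW}. Linking signs of skew lines are classical~\cite{VV}, and long and short pairs are borrowed from the theory of polygon spaces~\cite{HK}. No proof below relies on the results of~\cite{PW}.

\section{Preliminaries}\label{sec:prelim}

Let $L=(\ell_1,\dots,\ell_4)$, where $\ell_i=p_i+\R u_i$ and $|u_i|=1$. The letters $i,j,k,l$ denote $1,2,3,4$ in some order. As in~\cite{PW}, \emph{general position} means:
\begin{enumerate}
\item[(1)] the lines are pairwise skew, and no three are parallel to a plane;
\item[(2)] no sphere touches the four lines at coplanar points;
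\item[(3)] the four points $\pm u_1,\dots,\pm u_4$ are not cocircular, for any choice of signs.
\end{enumerate}
We call $L$ \emph{admissible} if it satisfies (1) and (3).

Put $y_i(x)=u_i\cdot x$ and $f_i(x)=d(x,\ell_i)^2$. Then $f_i-f_j$ is $y_j^2-y_i^2$ plus an affine function. The \emph{bisector} $B_{ij}$ is the set $f_i=f_j$. The \emph{trisector} $T_{ijk}$ is the set $f_i=f_j=f_k$, and its components are its \emph{branches}. A \emph{vertex} is a real solution of
\begin{equation}\label{eq:vertex}
f_1=f_2=f_3=f_4 .
\end{equation}
The regions of the nearest diagram $\nvd(L)$ and of the farthest diagram $\fvd(L)$ are the closed sets on which a given $f_i$ is smallest, respectively largest. Both diagrams have the same vertices. A point of $T_{ijk}$ lies in $\nvd(L)$ if $f_l\ge f_i$, and in $\fvd(L)$ if $f_l\le f_i$. Two diagrams have the same \emph{topology} if a homeomorphism of $\R^3$ maps the regions of one onto the regions of the other.

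We have $\nabla f_i(x)=2(x-q_i)$, where the \emph{foot} $q_i$ is the point of $\ell_i$ closest to $x$. Three distinct points of a sphere are not collinear. Hence a trisector of skew lines is smooth, and its tangent is normal to the plane of the three feet. Likewise, a vertex is a simple solution of~\eqref{eq:vertex} exactly when its four feet are not coplanar. At a vertex, translations of the lines change the four values $f_i$ independently. By Sard's theorem, condition (2) can therefore be achieved by arbitrarily small translations.

\subsection{Algebraic framework and the 18 classes}

Let $L$ be admissible. Orient the lines so that
\[
c_1u_1+c_2u_2+c_3u_3+c_4u_4=0,\qquad c_i>0 .
\]
This orientation is unique up to reversing all four lines. The vectors $w_i=c_iu_i$ form a nonplanar closed quadrilateral, so each $c_i$ is less than the sum of the others.

The map $x\mapsto(y_1,\dots,y_4)$ is an isomorphism onto the hyperplane $\sum c_iy_i=0$. Condition (3) therefore says that no sum $\sum\pm c_i$ vanishes. Equivalently, \eqref{eq:vertex} has no complex solution at infinity. By B\'ezout's theorem it has exactly eight complex solutions, counted with multiplicity, and they vary continuously with $L$.

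Call the pair $ij$ \emph{long} if $c_i+c_j>c_k+c_l$, and \emph{short} otherwise. Exactly one of $ij$ and $kl$ is long. The three long pairs either share an index (\emph{type A}) or all avoid an index (\emph{type B}). This index is the \emph{root}. Define
\[
h_{ij}=(w_i\times w_j)\cdot(p_i-p_j),\qquad \sigma_{ij}=\sgn h_{ij},\qquad [ijk]=\sgn\det(u_i,u_j,u_k).
\]
The \emph{linking sign} $\sigma_{ij}$ is symmetric and nonzero. Since $\sum w_i=0$, we have $[ijl]=-[ijk]$, so $[123]$ determines all brackets. The \emph{data} of $L$ are its long pairs, $\sigma$ and $[123]$.

\begin{lemma}\label{lem:connected}
The signs $\sigma_{ij}$ are not all equal. Subject to this, all data occur, and the admissible quadruples with given data form a connected set.
\end{lemma}

\begin{proof}
The vectors $c$ that satisfy the polygon inequalities and have given long pairs form a convex set. It is nonempty, as one sees near $(1,1,1,1)$. Given $c$ and $[123]$, the quadrilateral is determined up to rotation by the diagonal $|w_1+w_2|$, which ranges over an open interval, and by a dihedral angle in $(0,\pi)$. So the directions form a connected set.

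Fix the directions. A linear relation $\sum_{i<j}\beta_{ij}h_{ij}=0$ holds for all positions $p_i$ if and only if $w_i\times\sum_{j\ne i}\beta_{ij}w_j=0$ for every $i$, where $\beta_{ji}=\beta_{ij}$. This means that all $\beta_{ij}$ are equal. Thus the linear map $p\mapsto h$ is onto the hyperplane $\sum h_{ij}=0$. Each nonconstant sign vector therefore defines a nonempty open convex set of positions, and a constant one defines the empty set.
\end{proof}

Reversing all lines negates $[123]$ and keeps $\sigma$. Reflecting $L$ in a point, while keeping the vectors $u_i$, negates $\sigma$ and keeps $[123]$. The \emph{class} of $L$ consists of its long pairs and $\sigma$, up to relabelling and up to $\sigma\mapsto-\sigma$. Two quadruples in one class thus have the same data after these operations, none of which changes a topology.

The pairs of one sign form the \emph{sign graph}, which is defined up to complement. There are five sign graphs and, up to symmetry, nine ways to choose a sign graph with a root. (The complement of a 3-path is a 3-path with ends and inner nodes exchanged.) Each choice has two types, which gives the 18 classes of Table~\ref{tab:classes}. The table also defines $\mu$.

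\begin{table}[h]
\centering
\begin{tabular}{ll|ll}
\hline
Sign graph & Root & $\mu$ in type A & $\mu$ in type B\\ \hline
star $\{12,13,14\}$ & 1 (center) & 0 (I) & 6 (XIV)\\
 & 2 (leaf) & 4 (VIII) & 2 (IV) $*$\\
matching $\{12,34\}$ & any & 2 (II) & 2 (III) $*$\\
3-path $\{12,24,34\}$ & any & 4 (VII) & 4 (V) $\dagger$\\
2-path $\{14,34\}$ & 1 (end) & 6 (XV) & 4 (new) $\dagger$\\
 & 2 (isolated) & 4 (IX) & 6 (XIII) $\ddagger$\\
 & 4 (center) & 4 (VI) & 6 (XI)\\
edge $\{34\}$ & 1 (off the edge) & 8 (new) & 6 (XII) $\ddagger$\\
 & 3 (on the edge) & 6 (X) & 8 (new)\\ \hline
\end{tabular}
\caption{The 18 classes. Equal marks indicate equal nearest base diagrams. Roman numerals show the classes of the examples in the appendix of~\cite{PW}.}\label{tab:classes}
\end{table}

\subsection{Branches and cells}

Compactify $\R^3$ by the sphere of directions. The function $f_i/(1+|x|^2)$ extends smoothly to the resulting ball, with boundary values $1-y_i^2$. So $T_{ijk}$ has eight \emph{ends}, one for each sign vector $\eps=(\eps_i,\eps_j,\eps_k)$. The end $\eps$ lies in the direction where $(y_i,y_j,y_k)$ is a positive multiple of $\eps$. The trisector meets the boundary sphere transversely, so it moves by an isotopy as long as condition (1) holds.

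The next lemma is a signed form of the description in~\cite{ELLS}.

\begin{lemma}\label{lem:ends}
\begin{enumerate}
\item An end of $T_{ijk}$ lies in $\nvd(L)$ if and only if exactly two of its signs agree and their indices form a short pair. On every other end, $|y_l|>|y_i|$ and the sign of $y_l$ is opposite to the majority of $\eps$.
\item $T_{ijk}$ has four branches. A branch $U_i$ joins the two ends with $\eps_j=\sigma_{ik}[ikj]$ and $\eps_k=\sigma_{ij}[ijk]$. The same holds for $U_j$ and $U_k$ with the indices permuted. The \emph{middle branch} joins two opposite ends.
\end{enumerate}
\end{lemma}

\begin{proof}
An end lies in $\nvd(L)$ if $|y_l|<|y_i|$, and in $\fvd(L)$ otherwise. In its direction, $c_ly_l=-(\eps_ic_i+\eps_jc_j+\eps_kc_k)|y_i|$. This gives item~1.

Item~2 concerns three arbitrarily oriented lines. It is invariant under reversing a line and under point reflection, and these operations permute the 16 values of $(\sigma_{ij},\sigma_{ik},\sigma_{jk},[ijk])$ transitively. The triples with given values form a connected set, as in Lemma~\ref{lem:connected}. So one example suffices.

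Use coordinates $(X,Y,Z)$. Let $\ell_1,\ell_2$ pass through $(0,\pm\frac12,0)$ with directions $(-1,0,\pm1)$, and let $\ell_3$ pass through $(0,0,\frac12)$ with direction $(1,1,0)$. Then $\sigma_{12}=[123]=-$ and $\sigma_{13}=\sigma_{23}=+$. The trisector is given by $Y=XZ$ and $Z\bigl((Z+2)X^2-Z+2\bigr)=0$. It consists of the $X$-axis and the curve $Z=2(1+X^2)/(1-X^2)$, $Y=XZ$. The arcs $X<-1$, $X>1$ and $|X|<1$ of this curve have the ends $(\pm,+,+)$, $(-,\pm,-)$ and $(+,-,\pm)$, as claimed.
\end{proof}

Let $n_{ij}$ be the unit vector in the direction $\sigma_{ij}\,u_i\times u_j$. It points from $\ell_j$ to $\ell_i$ along their common perpendicular. The next lemma refines the ray property of~\cite{BPS} and the count of cells in~\cite{PW}.

\begin{lemma}\label{lem:cells}
The nearest region of $\ell_i$ is a solid cylinder $\R\times D^2$ whose core is $\ell_i$. The farthest region of $\ell_i$ has three components, called \emph{cells}. They consist of rays normal to $\ell_i$ and correspond to the three arcs into which $n_{ij},n_{ik},n_{il}$ cut the unit circle of $u_i^\perp$. Each cell is the product of its boundary with $[0,\infty)$.
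\end{lemma}

\begin{proof}
Let $P\in\ell_i$, let $Q$ be its foot on $\ell_j$, and let $\nu\perp u_i$ be a unit vector. At $P+r\nu$ we have
\[
f_j-f_i=|P-Q|^2+2r\,\nu\cdot(P-Q)-r^2(u_j\cdot\nu)^2 .
\]
This has exactly one positive root $\rho_j(P,\nu)$, except when $\nu=n_{ij}$, where we put $\rho_j=\infty$. The function $\rho_j$ is continuous with values in $(0,\infty]$. The two regions are given by $r\le\min_j\rho_j$ and by $r\ge\max_j\rho_j$.
\end{proof}

\section{A combinatorial lower bound on the number of vertices}\label{sec:lower}

We study the \emph{red} trisector $T_{123}$ and the \emph{blue} trisector $T_{124}$ on $B_{12}$. After a point reflection we may assume $\sigma_{12}[123]=-$. Place the origin so that $p_1=-p_2=\delta n$, where $n$ is the unit vector along $u_1\times u_2$; then $\sgn\delta=\sigma_{12}$. With $\xi=y_1+y_2$ and $\eta=y_1-y_2$, the bisector is $4\delta\,n\cdot x=-\xi\eta$. So $(\xi,\eta)$ are coordinates on it.

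An end with $(\eps_1,\eps_2)=(+,+),(+,-),(-,-),(-,+)$ leaves this plane to the east, north, west, south, respectively. We write E, N, W, S for these sides.

\begin{lemma}\label{lem:asymptotes}
For $m=3,4$, the trisector $T_{12m}$ has horizontal asymptotes $\eta_m^-<\eta_m^+$ and vertical asymptotes $\xi_m^-<\xi_m^+$. Always $\eta_4^-<\eta_3^-$, $\eta_4^+<\eta_3^+$ and $\max(\xi_3^-,\xi_4^-)<\min(\xi_3^+,\xi_4^+)$. Moreover,
\[
\eta_4^+<\eta_3^-\iff 12\text{ is long},\quad
\xi_4^+<\xi_3^+\iff 13\text{ is long},\quad
\xi_4^-<\xi_3^-\iff 14\text{ is long}.
\]
\end{lemma}

\begin{proof}
Let $g=c_3y_3-c_4y_4=2c_3y_3+c_1y_1+c_2y_2$. On $B_{12}$ we have $g=\kappa\xi\eta+\alpha\xi+\beta\eta$ for some constants, and $\sgn\kappa=-\sigma_{12}[123]=+$.

Along an end with $\eps_1=\eps_2$, we have $\xi/y_1\to2$ and $\eta/y_1\to0$. Hence $\eta$ converges to a fixed increasing affine function of $\lim g/y_1$. This limit is $(c_1+c_2)\pm2c_3$ on red ends and $-(c_1+c_2)\pm2c_4$ on blue ends.

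Similarly, when $\eps_1=-\eps_2$, the coordinate $\xi$ converges to a fixed increasing affine function of $\lim g/y_1$. Now the limit is $(c_1-c_2)\pm2c_3$ on red ends and $-(c_1-c_2)\pm2c_4$ on blue ends. Comparing these numbers, with the polygon inequalities, proves the lemma.
\end{proof}

By Lemma~\ref{lem:ends}, the branch $U_m$ of $T_{12m}$ has both ends on one side. We denote this branch by U and call that side the \emph{shape} of the trisector. In terms of $(\eps_1,\eps_2)$,
\begin{equation}\label{eq:shape}
\text{the red shape is }\sigma_{12}(\sigma_{23},-\sigma_{13}),\qquad
\text{the blue shape is }\sigma_{12}(-\sigma_{24},\sigma_{14}).
\end{equation}

The branches $U_1,U_2$ join adjacent sides, and we name them after the corners they cut off. The middle branch M has both ends on one asymptote. Since the branches are disjoint, the shape determines how all ends are joined. In shape N:
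\begin{itemize}
\item U joins the north ends of $\xi^-$ and $\xi^+$, and M joins the two ends of $\eta^+$;
\item SW joins the west end of $\eta^-$ to the south end of $\xi^-$;
\item SE joins the east end of $\eta^-$ to the south end of $\xi^+$.
\end{itemize}
The other shapes are rotations of this one.

\begin{lemma}\label{lem:lower}
Let $L$ be in general position, labelled so that its sign graph is as in Table~\ref{tab:classes}. Then there are $\mu$ distinct pairs of a red and a blue branch that each share an odd number of vertices.
\end{lemma}

\begin{proof}
Red and blue branches cross transversely, and their crossings are the vertices. Two branches whose ends alternate at infinity cross an odd number of times. Formula~\eqref{eq:shape} gives the shapes and Lemma~\ref{lem:asymptotes} gives the order of the ends on each side. Table~\ref{tab:pairs} lists the resulting alternating pairs, each of which is checked by at most one comparison from Lemma~\ref{lem:asymptotes}.

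For example, take the last column. The red branch SE starts at the east end of $\eta_3^-$ and goes south. The blue branch NE starts at the east end of $\eta_4^+$ and goes north. Their ends alternate exactly when $\eta_4^+<\eta_3^-$, that is, when 12 is long.

The totals are as follows: twice the number of short pairs at the center for the star; 2 for the matching; 4 for the 3-path; 6 or 4 for the 2-path, as 13 is long or short; and 8 or 6 for the edge, as 12 is long or short. These are the numbers $\mu$ of Table~\ref{tab:classes}.
\end{proof}

\begin{table}[h]
\centering\small
\begin{tabular}{l|l|l|l|l|l}
\hline
 & star & matching & 3-path & 2-path & edge\\ \hline
shapes & W/E & S/N & S/W & N/W & N/S\\ \hline
always & & & M/M & M/M, M/NE & SE/M, SW/M,\\
 & & & & & M/NE, M/NW\\ \hline
12 long & & & M/NE & SE/NE & SE/NE, SW/NW\\
12 short & SE/U, U/NW & & M/U & SW/U & \\ \hline
13 long & & U/SE & U/SE & U/NE, SE/SE & U/NE\\
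13 short & NE/M, SE/M & NE/U & NE/NE & & SE/U\\ \hline
14 long & & NW/U & NW/M & SW/M & SW/U\\
14 short & M/NW, M/SW & U/SW & U/M & U/M & U/NW\\ \hline
\end{tabular}
\caption{Pairs of branches with alternating ends on $B_{12}$, written red/blue.}\label{tab:pairs}
\end{table}

\section{Twists}\label{sec:twists}

Fix the data, and let $\C$ be the connected set of admissible quadruples with these data. The 16 branches are named by their ends throughout $\C$. Choose a direction on each.

\begin{definition}
The \emph{code} of a quadruple of $\C$ in general position is the list of the 16 sequences of vertices along the branches, up to renaming the vertices. A \emph{full twist} is a pair of vertices that are adjacent in all four sequences that contain them. To \emph{delete} it is to erase both vertices from these sequences.
\end{definition}

These are the full twists of~\cite{PW}, where the local effect of a deletion on the diagrams is described. We apply deletions also to codes that need not come from lines.

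\begin{lemma}\label{lem:code}
If $L,L'\in\C$ are in general position and have the same code, then their nearest diagrams have the same topology, and so do their farthest diagrams.
\end{lemma}

\begin{proof}
Choose homeomorphisms between corresponding branches that match ends and vertices. On each $B_{ij}$, the cyclic order of the 16 ends is constant on $\C$. The signs of $f_k-f_i$ and $f_l-f_i$ near infinity are also constant.

These signs tell on which side of a branch of $T_{ijk}$ we have $f_k>f_i$. Along a branch of $T_{ijl}$, the sign of $f_k-f_i$ is known at the start and changes at every vertex. So the code determines the cyclic order of the four edges at each crossing.

Together with a circle at infinity, the two trisectors thus form connected plane graphs with the same rotation system for $L$ and $L'$. Our homeomorphisms therefore extend over every bisector, preserving the signs of $f_k-f_i$ and $f_l-f_i$. This gives a homeomorphism between the unions of the nearest faces, and another between the unions of the farthest faces.

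By Lemma~\ref{lem:cells}, the first extends over each solid cylinder: add two points to obtain a ball, and take the cone. The second extends over each farthest cell as a product.
\end{proof}

\begin{lemma}\label{lem:reduce}
Deleting full twists until none remains leads to a \emph{reduced code} that does not depend on the order of the deletions. All quadruples of $\C$ in general position have the same reduced code.
\end{lemma}

\begin{proof}
Deletions of disjoint full twists commute. If $\{u,v\}$ and $\{v,w\}$ are distinct full twists, then $v$ lies between $u$ and $w$ on all four branches. Either deletion replaces these three vertices by one, so the resulting codes agree. Deletions terminate, and the first claim follows from Newman's lemma~\cite{Newman}: a terminating, locally confluent reduction has unique normal forms.

Now let $L_0\in\C$ be arbitrary, and let $L$ be a nearby quadruple in general position. All vertices of $L$ are close to the finitely many vertices of $L_0$, and the branches of $L$ are smoothly close to those of $L_0$. A simple vertex of $L_0$ gives one vertex of $L$.

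At a multiple vertex $v$ of $L_0$ the four feet are coplanar, so the four trisectors have a common tangent. Near $v$, each trisector of $L$ is then a single arc, which is a graph over this tangent line. The vertices of $L$ near $v$ therefore form a consecutive block on all four branches, ordered by their projections to that line. The parity of the block does not depend on $L$, because it is determined by the signs of $f_4-f_1$ at the two ends of the arc of $T_{123}$.

Deleting full twists inside the blocks thus leaves a code that does not depend on $L$. So the reduced code is constant near every point of $\C$. Since $\C$ is connected and general position is dense in it, the second claim follows.
\end{proof}

\section{Identifying the Voronoi topologies}\label{sec:identify}

\subsection{The possible numbers of vertices}

The following lemma is proved by explicit examples in Appendix~\ref{app}.

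\begin{lemma}\label{lem:examples}
Every class contains a quadruple in general position with $\mu$ vertices, and one with 8 vertices. For each marked pair of classes in Table~\ref{tab:classes}, the two quadruples with $\mu$ vertices can be chosen so that their nearest diagrams have the same topology.
\end{lemma}

\begin{lemma}\label{lem:steps}
The numbers of vertices that occur in $\C$ in general position form an interval of even integers.
\end{lemma}

\begin{proof}
The numbers are even because non-real solutions come in conjugate pairs. The set $\C$ has dimension 16. We show that, outside a semialgebraic subset of dimension at most 14, a quadruple has at most one multiple vertex, and this vertex is double. The complement of such a subset is connected, and near each of its points the number of vertices varies by at most two. This implies the lemma.

A quadruple with a multiple vertex $v$ is given by a sphere, a circle on it, four points $q_i$ on the circle, and a tangent line at each point. This makes $4+3+4+4=15$ parameters. Let $t$ be the unit normal of the circle, and let $\sum\lambda_iq_i=0$ with $\sum\lambda_i=0$ and all $\lambda_i\neq0$. The function $F=\sum\lambda_if_i$ has a critical point at $v$, and it equals $\lambda_4(f_4-f_1)$ on $T_{123}$. Its second derivative along $T_{123}$ at $v$ is $-2\sum\lambda_i(u_i\cdot t)^2$. So multiplicity at least three is a nontrivial condition on the tangent lines, which leaves 14 parameters.

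Near a double vertex $v$, the critical value of $F$ on $T_{123}$ is a smooth function of $L$ that vanishes exactly when the double vertex persists. By the Lagrange multiplier rule, its derivative under a motion of the lines is $-2\sum\lambda_i(v-q_i)\cdot\dot q_i$, where $\dot q_i$ is the normal velocity of $\ell_i$ at $q_i$. A second double vertex $v'$ has a foot $q_i'\ne q_i$ on some line, since otherwise $v-v'$ would be orthogonal to every $u_i$. The normal velocities of $\ell_i$ at $q_i$ and $q_i'$ can be chosen independently. So the two conditions are independent, and they leave dimension 14.
\end{proof}

\subsection{Telling the diagrams apart}

\begin{lemma}\label{lem:fvd}
The ends of the edges of $\fvd(L)$, together with the cells and regions they bound, determine the class of $L$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ends}, the number of ends of $T_{ijk}$ in $\fvd(L)$ is 8 minus twice the number of short pairs in $ijk$. These four numbers determine the type and the root.

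Fix $i$. The six vectors $\pm n_{im}$, $m\neq i$, cut the unit circle of $u_i^\perp$ into six \emph{sectors}, one for each nonconstant sign vector of $(u_j\cdot\nu,u_k\cdot\nu,u_l\cdot\nu)$. Call a sector an \emph{$l$-sector} if the sign at $l$ differs from the other two. It lies between a multiple of $n_{ij}$ and a multiple of $n_{ik}$.

Consider an end in $\fvd(L)$, with direction $x$, of a trisector that involves $\ell_i$. The normal from $\ell_i$ to this end tends to the direction $\nu$ of $x-y_iu_i$. Since $|y_m|\ge|y_i|$, the number $u_m\cdot\nu$ has the sign of $y_m$. We can thus count the ends in an $l$-sector by Lemma~\ref{lem:ends}. One choice of the sign of $y_i$ gives one end, on $T_{ijk}$. The other choice gives ends on $T_{ijl}$ and $T_{ikl}$ if $il$ is long, and one end on $T_{ijk}$ if $il$ is short. So an $l$-sector has three ends if $il$ is long. If $il$ is short it has two, both on $T_{ijk}$.

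The three vectors $w_i\times w_m$ sum to zero, so their directions alternate with their negatives around the circle. By Lemma~\ref{lem:cells} there are two cases.
\begin{itemize}
\item If $\sigma_{ij}=\sigma_{ik}=\sigma_{il}$, call $i$ \emph{balanced}. Each cell of $\ell_i$ covers two sectors and has at least four ends.
\item If $\sigma_{ij}=\sigma_{ik}\ne\sigma_{il}$, call $il$ \emph{exceptional at $i$}. One cell covers a $j$-sector, one covers a $k$-sector, and the third covers four sectors.
\end{itemize}
Hence $i$ is balanced exactly when none of its cells has fewer than four ends. If $i$ is not balanced, a short pair $ik$ is non-exceptional at $i$ exactly when some cell of $\ell_i$ has just two ends, both on $T_{ijl}$. So we know the balanced indices, and we know where each short pair is exceptional.

In type A, each non-root index has two short pairs, so its three signs are known up to a common factor. These three triples overlap and cover all pairs, which determines $\pm\sigma$.

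In type B with root $r$, the three signs at $r$ are known up to a common factor. For non-root indices $i,j,k$, we have $\sigma_{ij}=\sigma_{ik}$ exactly when $i$ is balanced or $ir$ is exceptional at $i$. This determines the signs on the triangle $ijk$ up to a common factor. At some index $i$ of the triangle we have $\sigma_{ij}=\sigma_{ik}$, and there we also know $\sigma_{ir}\sigma_{ij}$. Again $\pm\sigma$ is determined.
\end{proof}

\begin{lemma}\label{lem:nvd}
The topology of $\nvd(L)$ determines the type and the root. In type A it determines the class. In type B it determines the three signs at the root up to a common factor, and the other three signs up to a common factor.
\end{lemma}

\begin{proof}
By transversality at infinity, outside a large ball $\nvd(L)$ is a product over the spherical Voronoi diagram of the eight points $\pm u_i$. Let $D$ be the adjacency graph of that diagram. Its nodes are the two ends of each of the four regions. By Lemma~\ref{lem:ends}, the vertices of the spherical diagram come from the triples $\pm\{u_i,u_j,-u_k\}$ with $ij$ short. So $u_i$ is adjacent to $-u_j$ for every $j\ne i$, and to $u_j$ exactly when $ij$ is short.

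A homeomorphism between two nearest diagrams induces an isomorphism of these graphs. It preserves the short pairs, which have four adjacencies rather than two. It also preserves the relative orientation of the two lines of a long pair. After relabelling, and reversing all lines if necessary, it therefore sends each $u_i$ to $u_i'$, except possibly the root in type B.

Let $\pi$ be a path in $D$ from $u_i$ to $-u_i$ whose inner nodes lie strictly on one side of the plane spanned by $u_i,u_j$. Let $z$ be an inner node. We claim that the homeomorphism preserves the sign of $\sigma_{ij}\det(u_i,u_j,z)$, provided that the image of $\pi$ is a path of the same kind.

To see this, form a loop that runs through the region of $\ell_i$ from $-u_i$ to $u_i$ and returns far away through the ends listed by $\pi$, crossing the common face at each step. All pieces of regions and faces used are contractible. So the homotopy class of the loop in the complement of the open region of $\ell_j$ is well defined, and the homeomorphism preserves whether it is trivial.

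By Lemma~\ref{lem:cells}, we may test triviality in $\R^3\setminus\ell_j$. There the loop is homotopic to a long segment of $\ell_i$ closed by the geodesic path along $\pi$ on a large sphere, because adjacent nodes lie on a convex cap that contains no other node. Project along $u_j$. The segment passes $\ell_j$ on the side of $n_{ij}$, and the closing path passes it on the side of $z$. So the loop is trivial exactly when $z\cdot n_{ij}>0$, which proves the claim.

In type A, take $\pi=(u_i,-u_k,u_l,-u_i)$. It determines $\sigma_{ij}[ijl]$ for every pair $ij$, and hence $\pm\sigma$.

In type B with root $r$, let $i,j,k$ be the other indices. The paths $(u_i,u_r,-u_i)$ determine the three products $\sigma_{ij}[ijr]$ up to a common factor, which accounts for a possible reversal of the root. The paths $(u_r,u_k,-u_r)$ determine the products $\sigma_{rj}[rjk]$, which do not change when the root is reversed. This gives the last assertion.
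\end{proof}

\subsection{Proofs of Theorems~\ref{thm:base} and~\ref{thm:twists}}

\begin{proof}[Proof of Theorem~\ref{thm:twists}]
Deleting a full twist preserves the parity of the number of vertices shared by any two branches. By Lemma~\ref{lem:lower}, the reduced code of a class has at least $\mu$ vertices. The quadruple with $\mu$ vertices from Lemma~\ref{lem:examples} therefore has no full twist, and its code is the reduced code.

Item~1 now follows from Lemma~\ref{lem:reduce}. Item~2 follows from item~1, B\'ezout's theorem and Lemmas~\ref{lem:examples} and~\ref{lem:steps}. Item~3 follows from Lemmas~\ref{lem:fvd} and~\ref{lem:nvd}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:base}]
Every class contains quadruples without full twists. After relabelling and reflection they all have the same data and the same code, with $\mu$ vertices. By Lemma~\ref{lem:code}, each class gives one nearest and one farthest topology. The 18 farthest topologies are distinct by Lemma~\ref{lem:fvd}.

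By Lemma~\ref{lem:nvd}, the nine nearest topologies of type A differ from each other and from those of type B. In type B, the three marked pairs coincide by Lemma~\ref{lem:examples}. This leaves one topology for each of $\mu=2,4,8$, and at most three for $\mu=6$. These three are distinct by Lemma~\ref{lem:nvd}:
\begin{itemize}
\item for the star, the signs at the root are all equal, and so are the other three;
\item for the 2-path rooted at its center, only the three signs away from the root are all equal;
\item for the pair $\ddagger$, only the three signs at the root are all equal.
\end{itemize}
So there are $9+6=15$ nearest topologies. Counting in Table~\ref{tab:classes} gives Table~\ref{tab:count}.
\end{proof}

\section{Examples and concluding remarks}\label{sec:ex}

\subparagraph{Example: eight vertices and no full twist.}
Let $\ell_1,\ell_2$ pass through $(0,\pm\frac12,0)$ with directions $(-1,0,\pm1)$. Let $\ell_3$ pass through $(0,0,-\frac13)$ with direction $(1,1,0)$, and let $\ell_4$ pass through $(0,0,-\frac16)$ with direction $(0,-1,0)$. Here $c=(\frac1{\sqrt2},\frac1{\sqrt2},\sqrt2,1)$, the only negative sign is $\sigma_{12}$, and 12 is short. So $\mu=8$.

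One can confirm the count directly. The vertices are the points $(X,XZ,Z)$ with
\[
18Z^4-44Z^2-8Z+5=0,\qquad X^2=\frac{9Z^2+6Z-4}{9(2Z^2-1)} .
\]
The four roots are approximately $-1.41$, $-0.47$, $0.26$ and $1.62$, and each gives $X^2>0$. The eight vertices are distinct, so condition (2) holds. By Lemma~\ref{lem:lower} they lie on eight different pairs of branches of $T_{134}$ and $T_{234}$. Hence no two of them form a full twist.

\subparagraph{A bounded face.}
Both classes with $\mu=8$ have a bounded face in the nearest diagram. Use the labelling of Section~\ref{sec:lower}, where the shapes are N/S and 12 is long. For each color, consider the domain of $B_{12}$ between M and the two corner branches. Far out in a corner, $|y_3|$ and $|y_4|$ exceed $|y_1|$. Hence $f_3>f_1$ on the red domain and $f_4>f_1$ on the blue one.

The two domains overlap near the crossing SE/M, and their intersection lies in $\nvd(L)$. The red domain reaches infinity only to the south and between $\eta_3^-$ and $\eta_3^+$. The blue one does so only to the north and between $\eta_4^-$ and $\eta_4^+$. Since $\eta_4^+<\eta_3^-$, the intersection is bounded.

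\subparagraph{}
The base diagram of four given lines can thus be identified from nine signs, without computing any vertex. The number of full twists then follows from the number of real solutions of~\eqref{eq:vertex}. In the two classes with $\mu=8$ there is only one diagram of each kind. In the other sixteen classes we know exactly how many full twists can occur, but the list of their realizable positions remains open.

\appendix

\section{Realizing the classes: proof of Lemma~\ref{lem:examples}}\label{app}

Isolated complex solutions of~\eqref{eq:vertex} persist under perturbation. Suppose that a quadruple, possibly degenerate, has $8-\mu$ isolated non-real solutions. Then all nearby quadruples in general position have at most $\mu$ vertices. By Lemma~\ref{lem:lower}, those in a class with base number $\mu$ have exactly $\mu$. The two classes with $\mu=8$ need no example.

\subsection{Eight vertices in every class}

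Label the class so that $\sigma_{23},\sigma_{34},\sigma_{24}$ are not all equal, and choose directions with its long pairs. Let $\ell_1$ pass through the origin, and let $\ell_j$ pass through $\tau_ju_1$ for $j=2,3,4$. Then $h_{jk}=(\tau_j-\tau_k)\det(w_j,w_k,u_1)$. The determinants for $jk=23,34,42$ have one sign, so a suitable ordering of the $\tau_j$ gives the three required signs.

The equation $f_1=f_j$ splits into the two planes $y_j=\tau_j\,u_1\cdot u_j+\eps_j(y_1-\tau_j)$, where $\eps_j=\pm1$. Substituting into $\sum c_iy_i=0$ gives
\[
\Bigl(c_1+\sum_{j>1}\eps_jc_j\Bigr)y_1=\sum_{j>1}c_j\tau_j(\eps_j-u_1\cdot u_j).
\]
So each of the eight sign vectors gives one real solution. Two of these coincide only if $y_1=\tau_j$ for some $j$, which fails for generic $\tau$. Hence all eight are simple. They stay real under small translations that give $h_{12},h_{13},h_{14}$ the required signs.

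\subsection{The 3-path}

Choose directions with any given long pairs and with $c_1\ne c_2$. Let $\ell_1,\ell_2$ pass through $O=w_1+w_2$, and let $\ell_3,\ell_4$ pass through the origin. Then $h_{13}=h_{24}=-h_{14}=-h_{23}\ne0$. Small translations that make $\sigma_{12}\ne\sigma_{34}$ produce the 3-path.

Put $s=u_1\cdot(x-O)$, $t=u_3\cdot x$ and $d=|O|$. The equations $f_1=f_2$ and $f_3=f_4$ say that $u_2\cdot(x-O)=\eps s$ and $u_4\cdot x=\eps't$ for some signs $\eps,\eps'$. Let $A=c_1+\eps c_2$ and $B=c_3+\eps'c_4$. Then $O\cdot(x-O)=As$ and $O\cdot x=-Bt$, so $As=-Bt-d^2$. The equation $f_1=f_3$ reads $s^2=t^2+2Bt+d^2$. Eliminating $s$ gives a quadratic in $t$ with discriminant
\[
4A^2(A^2-d^2)(B^2-d^2).
\]
By the triangle inequalities this is negative when $\eps\ne\eps'$. We obtain four non-real solutions, as required for $\mu=4$.

\subsection{A symmetric family}

Let $\ell_1,\ell_2$ pass through $(0,\pm\frac12,0)$ with directions $(-1,0,\pm1)$. For parameters $a<b$ and $m,n$, let $\ell_3$ pass through $(0,0,\frac m2)$ with direction $(-a,1,0)$. Let $\ell_4$ pass through $(0,0,\frac n2)$ with direction $(b,-1,0)$. Then
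\[
c_1=c_2=\frac{b-a}{\sqrt2},\qquad c_3=\sqrt{1+a^2},\qquad c_4=\sqrt{1+b^2},
\]
\[
\sigma_{12}=-,\quad \sigma_{13}=\sigma_{23}=\sgn(m-a),\quad\sigma_{14}=\sigma_{24}=\sgn(b-n),\quad\sigma_{34}=\sgn(n-m).
\]
Write $e_t=2Z^2-4tZ+t^2-1$. The system~\eqref{eq:vertex} becomes
\begin{equation}\label{eq:family}
Y=XZ,\qquad 2X^2e_a=(1+a^2)e_m,\qquad 2X^2e_b=(1+b^2)e_n .
\end{equation}
So $Z$ is a root of $W=(1+a^2)e_me_b-(1+b^2)e_ne_a$. Each root listed in Table~\ref{tab:examples} is either non-real or gives $X^2<0$, and so yields two isolated non-real solutions. The sign of $X^2$ is checked as follows.
\begin{itemize}
\item At $Z=0$, use the last equation of~\eqref{eq:family}.
\item At the other roots of row 1, $X^2=(Z-2)/(Z+2)$. The cubic factor is increasing, so it has just one real root.
\item In rows 2--5 we have $a=-b$. Subtracting the last two equations of~\eqref{eq:family} shows that $X^2$ has the sign of $(n-m)(4Z-m-n)/Z$.
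\end{itemize}

\begin{table}[h]
\centering\footnotesize
\begin{tabular}{l|l|l|l|l|l|l}
\hline
 & $(a,b,m,n)$ & Sign graph & $W$, up to a factor & Roots used & Class & $\mu$\\ \hline
1 & $(-1,0,1,2)$ & $13,23,34$ & $Z(2Z^3-4Z^2+11Z-2)$ & $0$; in $(0,1)$; two non-real & A3 & 0\\
2 & $(-\frac12,\frac12,2,3)$ & $13,23,34$ & $24Z^2-20Z+3$ & two in $(0,1)$ & A4 & 4\\
3 & $(-1,1,2,3)$ & $13,23,34$ & $Z(4Z^2-35Z+22)$ & in $(0,1)$ & B3 & 6\\
4 & $(-\frac12,\frac12,3,2)$ & $13,23$ & $64Z^3-200Z^2+76Z+15$ & in $(-1,0)$; in $(2,3)$ & A3, A4 & 4\\
5 & $(-1,1,3,2)$ & $13,23$ & $Z(12Z^2-45Z+22)$ & in $(3,4)$ & A1, B3 & 6\\
6 & $(-\frac12,\frac12,4,-4)$ & $12,34$ & $Z(2Z^2+1)$ & $0$; two non-real & A3 & 2\\
7 & $(-2,2,-\frac12,\frac12)$ & $12$ & $Z(Z^2-1)$ & $0$ & A1 & 6\\ \hline
\end{tabular}
\caption{Examples with $8-\mu$ non-real solutions. ``A3'' means type A with root 3.}\label{tab:examples}
\end{table}

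Row 1 is admissible. In the other rows $c_1=c_2$ and $c_3=c_4$. The pair 34 is long in rows 2, 4 and 6, the pair 12 is long in row 7, and all $c_i$ are equal in rows 3 and 5. A small change of directions can change $c$ in any way, by the parametrization in Lemma~\ref{lem:connected}. We can therefore break the ties so as to reach the classes listed. Together with the 3-path, this covers every unmarked class with $\mu<8$.

\subsection{The three marked pairs}

Suppose that the lines are pairwise skew and satisfy (2), that $c_1u_1+c_2u_2+c_3u_3=0$ with positive coefficients, and that $u_4$ is not in the plane of $u_1,u_2,u_3$. Tilt $u_3$ slightly out of this plane, to either side. Both results are in general position. Since $c_4$ is small and $c_1,c_2,c_3$ satisfy strict triangle inequalities, both have type B and root 4. The line $\ell_4$ receives opposite orientations on the two sides, so $\sigma_{14},\sigma_{24},\sigma_{34}$ are reversed and the other signs agree.

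The nearest diagram keeps its topology during this motion. Indeed, at infinity the smallest $f_i$ is the one with the largest $y_i^2$. The indices $1,2,3$ cannot tie for this maximum, because $\pm c_1\pm c_2\pm c_3\ne0$. Any other three directions are independent. So all ties for the minimum are transverse, both in $\R^3$ and on the sphere at infinity, and Thom's first isotopy lemma applies on the compactified ball.

It remains to give one such quadruple with $8-\mu$ isolated non-real solutions for each marked pair. Condition (2) can be restored afterwards by small translations.

\subparagraph{The pairs $*$ and $\ddagger$.}
In the symmetric family take $b=0$ and $n=1$, and give $\ell_3$ the direction $(1,0,0)$. This is the limit $a\to-\infty$. The equations become $Y=XZ$, $2X^2=e_m$ and $W:=e_me_0-e_1=0$.

For $m=0$ the positive pairs are $13,23,34$. This is the star rooted at a leaf, and reversing $\ell_4$ gives the matching. Here
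\[
W=(2Z^2-1)^2+2Z(2-Z)=4Z^4-6Z^2+4Z+1 .
\]
It has no root $Z\ge0$, and at most two negative roots by Descartes' rule, so two roots are non-real. Another root lies in $(-\frac12,0)$, where $e_0<0$. This gives six non-real solutions, as required for $\mu=2$.

For $m=2$ the positive pairs are $13,23$. This is the 2-path rooted at its isolated node, and reversing $\ell_4$ gives the edge with the root off it. Here $W=4Z^4-16Z^3+2Z^2+12Z-3$ has a root in $(\frac12,1)$, where $e_2<0$. This gives two non-real solutions, as required for $\mu=6$.

\subparagraph{The pair $\dagger$.}
Let $\ell_1,\ell_2$ pass through the origin with directions $(-1,0,0)$ and $(0,-1,0)$. Let $\ell_3,\ell_4$ pass through $(1,1,\sqrt2)$ with directions $(1,1,0)$ and $(0,0,1)$. The equations $f_1=f_2$ and $f_3=f_4$ hold on the two lines
\[
Y=X,\ Z=\sqrt2\,(2-X)\qquad\text{and}\qquad Y=-X,\ Z=0 .
\]
On these lines $f_1=f_4$ becomes $X^2-4X+6=0$ and $X^2+2=0$, respectively. This gives four non-real solutions, as required for $\mu=4$.

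We have $\sigma_{13}=\sigma_{24}=+$ and $\sigma_{14}=\sigma_{23}=-$. Translate the lines slightly so that $\sigma_{12}=+$ and $\sigma_{34}=-$. The negative pairs $14,34,23$ then form a 3-path. After reversing $\ell_4$ the negative pairs are $23,24$, a 2-path with the root at an end. This completes the proof of Lemma~\ref{lem:examples}. \qed

\end{document}
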